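# A short proof of the Hasse principle for isometries of quadratic spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a global field of characteristic $\neq 2$. Quadratic spaces are assumed to be finite dimensional, non-zero and non-degenerate, and the *isometries* of a space $q$ are the elements of $O(q)$. The following problem goes back to Milnor [M 69].

**Question.** Given a monic irreducible polynomial $f\in k[X]$, how does one recognize the quadratic spaces that have an isometry with minimal polynomial $f$?

Bayer-Fluckiger solved it for global fields in [B 15], by means of a Hasse principle and an explicit criterion. This note gives a shorter proof of both.

An isometry, over $k$ or over a completion of $k$, will be called an *$f$-isometry* if its minimal polynomial is $f$ and its characteristic polynomial is a power of $f$. Over $k$, the second requirement follows from the first. The Hasse principle ([B 15], th. 9.1) reads as follows (see th. 3.1).

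**Theorem.** *A quadratic space over $k$ has an isometry with minimal polynomial $f$ if and only if it has an $f$-isometry over every completion of $k$.*

The requirement on the local characteristic polynomials is tacit in the statement of [B 15], th. 9.1. It is used in the proof given there, and is explicit in [B 15], th. 10.1 and in the earlier version [B]. The theorem is false without it (see example 4.3).

The criterion ([B 15], cor. 9.2) concerns the only non-trivial case, where $f$ has even degree and is *symmetric*, that is, $f(X)=X^{\deg f}f(X^{-1})$. Let $F=f^m$, and let $q$ be a quadratic space of dimension $\deg F$. Then we have (see th. 4.1):

**Theorem.** *The space $q$ has an isometry with minimal polynomial $f$ if and only if $\det(q)=F(1)F(-1)$ in $k^*/k^{*2}$ and the signature and hyperbolicity conditions of §4 hold.*

The earlier proofs of the Hasse principle work with transfers of hermitian forms, and need to know how the Hasse invariant of a transfer depends on the hermitian form.

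- In [B 15], one first adjusts the signatures and examines the split places. The remaining Hasse invariants are then corrected with a theorem of Milnor on local fields ([M 69], th. 2.7).
- For $m=1$ and $f$ separable, the principle is due to Prasad and Rapinchuk ([PR 10], §7). They use the corestriction formula for the Hasse invariant of [BCM 03], th. 4.3.
- The principle is also a special case of [B 24], th. 17.2, which is proved by means of an obstruction group.

The point of this note is that the Hasse principle needs no such knowledge. We diagonalize the local solutions, and glue them coefficient by coefficient at all places but one. Hilbert reciprocity then settles the last place. Neither Milnor's theorem nor the corestriction formula is used, no signature is computed, and one argument covers all $m$ and all $f$, separable or not. Two ingredients are borrowed: the description of isometries by transfers is Milnor's, and the idea of leaving one place to reciprocity comes from [PR 10], §7.

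The explicit criterion does require a form of Milnor's local theorem. We deduce it from the same gluing argument, which moves the question to an auxiliary place where it is enough to multiply a form by a constant.

Section 1 contains the linear algebra. Section 2 lists the classical arithmetic facts that we quote and derives two lemmas from them. The Hasse principle is proved in §3, and the criterion in §4.

## §1. Isometries and transfer

In this section, $L$ denotes either $k$ or a completion $k_v$. Set $K=k[X]/(f)$, and let $\tau\in K$ be the class of $X$.

Suppose that some quadratic space over $L$ has an isometry $t$ with minimal polynomial $f$. Since $t^{-1}$ is the adjoint of $t$, we have $f(t^{-1})=0$. Hence $f$ divides $X^{\deg f}f(X^{-1})$, and $\tau\mapsto\tau^{-1}$ defines a $k$-automorphism $x\mapsto\bar x$ of $K$. If it is the identity, then $f=X\pm1$, and $\mp\mathrm{id}$ is an $f$-isometry of every space. Therefore the Hasse principle is trivial unless this automorphism exists and has order 2, which we assume from now on. Equivalently, $f$ is symmetric of even degree $2d$.

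Let $E$ be the fixed field of the involution. Set $\delta=\tau-\tau^{-1}$ and $\theta=\delta^2\in E^*$, so that $K=E\oplus E\delta$. Write $E_L=E\otimes_kL$ and $K_L=K\otimes_kL$. For $L=k_v$ we denote these algebras by $E_v$ and $K_v$, and we have

$$E_v=\prod_{w\mid v}E_w,\qquad K_v=\prod_{w\mid v}K_w,\qquad K_w=K\otimes_EE_w,$$

where $w$ runs over the places of $E$ above $v$. This holds even if $E/k$ is inseparable ([Se 79], chap. II, §3).

We call $w$ *split* if $\theta$ is a square in $E_w$. In that case $K_w=E_w\times E_w$ and the involution exchanges the factors; otherwise $K_w$ is a field. A place $v$ of $k$ is called *split* if all the places $w\mid v$ are split.

Fix a non-zero $k$-linear form $\ell:E\to k$, and extend it $L$-linearly to $E_L$. The pairing $\ell(xy)$ is non-degenerate on the field $E$, hence also on $E_L$. For $a\in E_L^*$, define a quadratic form over $L$ by

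$$q_a(x)=\ell(ax\bar x),\qquad x\in K_L .$$

**Lemma 1.1.** *Let $a\in E_L^*$.*

(a) *The form $q_a$ is non-degenerate, of determinant $f(1)f(-1)$.*

(b) *We have $q_{ac\bar c}\simeq q_a$ for all $c\in K_L^*$.*

(c) *If $L=k_v$, then $q_a$ is the orthogonal sum of its restrictions $q_{a,w}$ to the $K_w$. The form $q_{a,w}$ has determinant $N_{E_w/k_v}(-\theta)$, and is hyperbolic if $w$ is split.*

**Proof.** (a) For $x,y\in E_L$ we have $q_a(x+y\delta)=\ell(ax^2)+\ell(-\theta ay^2)$. If $D$ is the determinant of $\ell(x^2)$, then that of $\ell(bx^2)$ is $N_{E_L/L}(b)D$. Hence, up to non-zero squares, the determinant of $q_a$ is

$$N_{E/k}(-\theta)=N_{K/k}(\delta)=N_{K/k}\big((\tau-1)(\tau+1)\tau^{-1}\big)=f(1)f(-1).$$

(b) Multiplication by $c$ is an isomorphism.

(c) If $x$ and $y$ lie in different factors $K_w$, then $x\bar y=0$, so the factors are orthogonal. The determinant is computed as in (a). If $w$ is split, then $E_w\times 0$ is a totally isotropic subspace of half the dimension. ∎

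The next statement is a diagonal version of [M 69], §1.

**Proposition 1.2.** *A quadratic space $(V,q)$ over $L$ has an $f$-isometry if and only if*

$$q\simeq q_{a_1}\oplus\dots\oplus q_{a_m}$$

*for some $m\geq 1$ and some $a_1,\dots,a_m\in E_L^*$.*

**Proof.** As $\tau\bar\tau=1$, multiplication by $\tau$ is an $f$-isometry of any such sum.

Conversely, let $\tau$ act on $V$ by an $f$-isometry with characteristic polynomial $f^m$. Since $K_L$ is a product of fields, $V$ becomes a free $K_L$-module of rank $m$. Moreover $q(cx,y)=q(x,\bar cy)$ for all $c\in K_L$.

The primitive idempotents $e_j$ of $E_L$ decompose $V$ into an orthogonal sum of non-zero subspaces $e_jV$. Choose $x_j\in e_jV$ with $q(x_j,x_j)\ne0$, and set $x=\sum x_j$. There is a unique $a\in E_L$ such that

$$q(ex,x)=\ell(ae)\qquad\text{for all } e\in E_L .$$

Taking $e=e_j$ shows that $ae_j\neq0$ for all $j$, so $a$ is invertible. Taking $e=c\bar c$ gives $q(cx,cx)=q_a(c)$ for all $c\in K_L$. Since $q_a$ is non-degenerate, the map $c\mapsto cx$ identifies $q_a$ with an orthogonal summand of $q$. Its orthogonal complement is a free $K_L$-module of rank $m-1$, and we conclude by induction. ∎

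## §2. Global fields – leaving out one place

Let $(\ ,\ )_v$ be the Hilbert symbol, with values $\pm1$. The Hasse invariant of $q\simeq\langle c_1,\dots,c_n\rangle$ over $k_v$ is $h_v(q)=\prod_{i<j}(c_i,c_j)_v$. We quote the following classical facts, valid for all global fields of characteristic $\ne2$.

**(F1)** *Local theory.* For $v$ finite, a quadratic space over $k_v$ is determined by its dimension, determinant and Hasse invariant. For any $v$, if $b\in k_v^*$ is not a square, then $(c,b)_v=-1$ for some $c\in k_v^*$.

**(F2)** *Hilbert reciprocity.* If $q$ is defined over $k$, then $h_v(q)=1$ for almost all $v$, and $\prod_vh_v(q)=1$.

**(F3)** *Hasse–Minkowski.* Two quadratic spaces over $k$ that are isomorphic over all completions are isomorphic.

**(F4)** *Global squares.* An element of a global field that is a square in almost all completions is a square.

**(F5)** *Prescribed symbols.* For each place $w$ of $E$, let $b_w\in E_w^*$, with $b_w=1$ for almost all $w$. If $\prod_w(b_w,\theta)_w=1$, then there is $b\in E^*$ such that $b/b_w$ is a norm from $K_w$ for all $w$.

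See [O'M 73], 63:13, 63:20, 65:15, 66:4, 71:18 and 71:19. For a treatment of (F2) and (F5) that includes function fields, see [CF 67], chap. VII, §§5–6, and exercise 2. All five facts are also used in [B 15] or [PR 10].

As $\theta$ is not a square in $E$, (F4) shows that infinitely many places of $E$ are non-split. In particular, $k$ has a finite non-split place.

**Lemma 2.1.** *Let $v_0$ be a non-split place of $k$. For each $v\neq v_0$ let $a_v\in E_v^*$, with $a_v=1$ for almost all $v$. Then there is $a\in E^*$ such that $q_a\simeq q_{a_v}$ over $k_v$ for all $v\ne v_0$.*

**Proof.** For $w$ above $v\neq v_0$, let $b_w$ be the component of $a_v$ in $E_w$. Choose a non-split place $w_0$ above $v_0$, and set $b_w=1$ at the other places above $v_0$. By (F1), we can choose $b_{w_0}$ so that $\prod_w(b_w,\theta)_w=1$. Then (F5) gives $a\in E^*$ such that $a/a_v$ is a norm from $K_v$ for all $v\ne v_0$, and lemma 1.1 (b) applies. ∎

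**Lemma 2.2.** *Let $v_0$ be a finite place of $k$. If two quadratic spaces over $k$ are isomorphic over $k_v$ for all $v\neq v_0$, then they are isomorphic over $k$.*

**Proof.** They have the same dimension, the same determinant by (F4), and the same Hasse invariant at $v_0$ by (F2). Hence they are isomorphic over $k_{v_0}$ by (F1), and over $k$ by (F3). ∎

## §3. The Hasse principle

**Theorem 3.1.** *A quadratic space $q$ over $k$ has an isometry with minimal polynomial $f$ if and only if it has an $f$-isometry over every completion of $k$.*

**Proof.** Necessity is clear. Conversely, the local hypothesis and prop. 1.2 show that $\dim(q)=2dm$ for some $m$, and that for every $v$ we have

$$q\simeq q_{a_{1,v}}\oplus\dots\oplus q_{a_{m,v}}\quad\text{over }k_v,\qquad a_{i,v}\in E_v^*.$$

Let $q_1^{\oplus m}$ be the sum of $m$ copies of the form $q_a$ with $a=1$. By lemma 1.1 (a), it has the same determinant as $q$ over every $k_v$. By (F2) and (F1), it is therefore isomorphic to $q$ at almost all places. At these places we take $a_{i,v}=1$ for all $i$.

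Fix a finite non-split place $v_0$. For each $i$, lemma 2.1 gives $a_i\in E^*$ such that $q_{a_i}\simeq q_{a_{i,v}}$ over $k_v$ for all $v\ne v_0$. Thus $q$ and $q_{a_1}\oplus\dots\oplus q_{a_m}$ are isomorphic at all places other than $v_0$. By lemma 2.2 they are isomorphic over $k$, and by prop. 1.2 the space $q$ has an $f$-isometry. ∎

## §4. An explicit criterion

Let $F=f^m$, and let $q$ be a quadratic space over $k$ of dimension $2dm$. For a real place $v$, let $(r_v,s_v)$ be the signature of $q$ at $v$. Let $2\sigma_v$ be the number of roots of $F\in k_v[X]$ off the unit circle, counted with multiplicity.

The *signature condition* requires that $r_v-\sigma_v$ and $s_v-\sigma_v$ be even and non-negative for all real places $v$.

The *hyperbolicity condition* requires that $q$ be hyperbolic over $k_v$ for all split places $v$. The irreducible factors of $f$ over $k_v$ correspond to the field factors of $K_v$. Hence $v$ is split exactly when none of these factors is symmetric, that is, when $f$ is hyperbolic over $k_v$ in the terminology of [B 15].

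**Theorem 4.1.** *The space $q$ has an isometry with minimal polynomial $f$ if and only if $\det(q)=F(1)F(-1)$ in $k^*/k^{*2}$ and the signature and hyperbolicity conditions hold.*

The proof uses the following lemma, which takes the place of [M 69], th. 2.7.

**Lemma 4.2.** *Let $v$ be a finite non-split place of $k$. Then there is $b\in E^*$ such that $q_b\not\simeq q_1$ over $k_v$.*

**Proof.** We first find a finite place $u\neq v$ of $k$, and a place $w$ of $E$ above $u$, such that $\nu=N_{E_w/k_u}(\theta)$ is not a square in $k_u$.

Almost all places $w$ of $E$ have the following properties: $w$ is finite, non-dyadic and not above $v$; the element $\theta$ is a unit at $w$; and the ramification index $e$ of $w$ over $k$ is odd. Indeed, for almost all $w$ the index $e$ is 1 if $E/k$ is separable, and a power of the odd characteristic otherwise. Choose a non-split $w$ with these properties, and let $u$ be the place below it.

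By Hensel's lemma, the residue of $\theta$ at $w$ is not a square. The norm map of an extension of finite fields is surjective, so it sends non-squares to non-squares. The residue of $\nu$ is the $e$-th power of the norm of the residue of $\theta$. Hence $\nu$ is not a square.

By (F1), there is $c\in k_u^*$ with $(c,\nu)_u=-1$. Set $P=q_{1,w}$ and $n=[E_w:k_u]$. By lemma 1.1 (c), the form $P$ has dimension $2n$ and determinant $(-1)^n\nu$. Bilinearity of the Hilbert symbol gives

$$h_u(cP)=h_u(P)\,(c,c)_u^{\,n(2n-1)}\,(c,\det P)_u^{\,2n-1}=h_u(P)\,(c,\nu)_u=-h_u(P).$$

Let $a_u\in E_u^*$ have component $c$ at $w$ and 1 at the other places above $u$. The form $q_{a_u}$ is obtained from $q_1$ by replacing the summand $P$ with $cP$. By Witt cancellation, $q_{a_u}\not\simeq q_1$ over $k_u$.

Now lemma 2.1, with $v_0=v$, gives $b\in E^*$ such that $q_b\simeq q_{a_u}$ at $u$, and $q_b\simeq q_1$ at all places other than $u$ and $v$. If we also had $q_b\simeq q_1$ at $v$, then lemma 2.2, with $v_0=u$, would give $q_b\simeq q_1$ over $k$. This is impossible, as the two spaces differ at $u$. ∎

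**Proof of th. 4.1.** The determinant condition is necessary by prop. 1.2 and lemma 1.1 (a), so we may assume that it holds. By th. 3.1 and prop. 1.2, it remains to determine, for each place $v$, when $q$ is isomorphic over $k_v$ to a sum $q_{a_1}\oplus\dots\oplus q_{a_m}$.

Suppose that $v$ is split; this includes the complex places. By lemma 1.1 (c), all these sums are hyperbolic. Hence $q$ is one of them if and only if it is hyperbolic over $k_v$.

Suppose that $v$ is finite and non-split, and let $b$ be as in lemma 4.2. The spaces $q_1^{\oplus m}$ and $q_b\oplus q_1^{\oplus(m-1)}$ have the same dimension and determinant as $q$. By Witt cancellation, they are not isomorphic over $k_v$. By (F1), there are at most two classes with given dimension and determinant, so $q$ is isomorphic to one of these two spaces. Thus no condition arises at $v$.

Finally, suppose that $v$ is real. The involution replaces a root $z\neq\pm1$ of $f$ by $z^{-1}$, and this is the complex conjugate of $z$ exactly when $|z|=1$. Hence the non-split places $w\mid v$ correspond to the pairs of conjugate roots of $f$ on the unit circle. If there are $\rho$ such pairs, then $\sigma_v=m(d-\rho)$.

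At each of these places we have $E_w=\mathbf R$ and $K_w=\mathbf C$. So $q_{a,w}$ is a definite plane, whose sign can be chosen freely through the component of $a$ at $w$. The other forms $q_{a,w}$ are hyperbolic. The signatures of our sums are therefore exactly the pairs

$$(\sigma_v+2i,\ \sigma_v+2j),\qquad i,j\ge0,\quad i+j=m\rho .$$

This is the signature condition at $v$. ∎

We end by showing that in th. 3.1 it is not enough to prescribe the minimal polynomial of the local isometries, even when $\deg f$ divides $\dim(q)$.

**Example 4.3.** Let $k=\mathbf Q$ and $f=X^4-X^3-X^2-X+1$. This polynomial is irreducible modulo 2, and has two real roots and two roots on the unit circle. By the computation above, we can choose $a=\pm1$ so that $q_a$ has signature $(3,1)$. Let $I_8=\langle1,\dots,1\rangle$ be of dimension 8, and set $q=q_a\oplus I_8$.

Over every $\mathbf Q_p$, the form $I_8$ is hyperbolic by (F1). Hence $q\simeq q_a\oplus q_1\oplus q_{-1}$ over $\mathbf Q_p$, and $q$ has an $f$-isometry there.

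Over $\mathbf R$, let $t$ act on $q_a$ as multiplication by $\tau$. On each of the four Euclidean planes making up $I_8$, let it act as a rotation whose eigenvalues are the non-real roots of $f$. Then $t$ is an isometry with minimal polynomial $f$.

Thus $q$ has an isometry with minimal polynomial $f$ over every completion of $\mathbf Q$. However, its signature is $(11,1)$, while $m=3$ and $\sigma_\infty=3$. By th. 4.1, it has no such isometry over $\mathbf Q$.
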